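\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Improving the Trifference Lower Bound via Perfect Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yuan and Zhu recently showed that the asymptotic rate $R_3$ of trifferent codes exceeds the K\"orner--Marton bound $\frac14\log\frac95=0.2119\ldots$. We give a one-page proof with no parameters to tune. The codewords are perfect matchings of a regular bipartite graph, and the main observation is that three unseparated matchings are almost determined by two matchings. The proof gives $R_3\ge\frac18\log(8^8/9^7)=0.2263\ldots$, which also exceeds the computer-assisted bound $0.2173\ldots$ of Bhandari and Khetan. For every $q\ge4$, the same argument improves the probabilistic lower bound for $(q,3)$-hash codes by more than $1/50$.
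\end{abstract}

\section{Introduction}

How large can a set of ternary words be if any three of them show all three symbols in some coordinate? This is the trifference problem. The exponential lower bound that K\"orner and Marton~\cite{KM88} found in 1988 was first beaten in 2026, by Yuan and Zhu~\cite{YZ26} and independently by Bhandari and Khetan~\cite{BK26}. This paper gives a simpler way to beat it.

Write $[q]=\{1,\ldots,q\}$. A coordinate \emph{separates} three words of $[q]^N$ if their entries there are all different. A subset of $[q]^N$ is a \emph{$(q,3)$-hash code} if any three of its words are separated by some coordinate. For $q=3$ it is called \emph{trifferent}. Let $M_{q,3}(N)$ be the largest size of such a code, and put
\[
R_{q,3}:=\limsup_{N\to\infty}\frac{\log M_{q,3}(N)}{N},\qquad R_3:=R_{3,3},
\]
where $\log$ has base $2$. Sampling from $[q]^N$ and deleting unseparated triples gives the probabilistic bound~\cite{FK84,KM88}
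\[
R_{q,3}\ge B_{q,3}:=\frac12\log\frac{q^2}{3q-2}.
\]
The K\"orner--Marton bound $R_3\ge\frac14\log\frac95$ is the case $q=9$ combined with the inequality $R_3\ge\frac14R_{9,3}$, which comes from the Tetra code.

\subsection{Previous results}

\paragraph{Trifferent codes.}
Han, Sun and Ge~\cite{HSG26} gained a factor of order $\sqrt N$ over the K\"orner--Marton construction. Yuan and Zhu~\cite{YZ26} proved $R_3>0.2120639>\frac14\log\frac95$. They concatenate blocks of length $14$ over $[9]$ in which one fixed symbol occurs an odd number of times, and they evaluate the failure probability of a block by expanding a product of three parity indicators. Theirs is the simplest earlier proof we know. Bhandari and Khetan~\cite{BK26} proved $R_3\ge\log1.162579=0.2173\ldots$ using a random system of overlapping constraints, with estimates verified by computer. The best upper bound on the rate is still $\log\frac32$; see~\cite{BK26}.

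\paragraph{Hashing.}
Xing and Yuan~\cite{XY23} and Li and Shi~\cite{LS26} beat the probabilistic bound for perfect hashing by passing to inner codes with few unseparated tuples. For $(q,3)$-hashing, Yuan and Zhu~\cite{YZ26} obtained $R_{q,3}>B_{q,3}+\frac1{250000}$ for all $q\ge4$. They also extended their method to list recovery with errors, which we do not treat here.

\subsection{Our results}

We prove the trifference theorem of Yuan and Zhu with a larger constant.

\begin{thm}[Trifference]\label{thm:trifference}
We have
\[
R_3\ge\frac18\log\frac{8^8}{9^7}=0.2263\ldots>\frac14\log\frac95 .
\]
\end{thm}

The argument is the same for every alphabet, and it also strengthens their theorem on non-perfect hashing. Put
\[
\lambda_q:=\frac{(q-1)^{q-1}}{q^{q-2}}.
\]

\begin{thm}[Non-perfect hashing]\label{thm:hashing}
For every $q\ge4$, we have $R_{q,3}\ge\frac12\log\lambda_q>B_{q,3}+\frac1{50}$.
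\end{thm}

All proofs are self-contained. They need no concatenation bound, no special block length and no case distinction on $q$. The strict inequality in Theorem~\ref{thm:trifference} amounts to $8^8/9^7>81/25$.

\subsection{Proof ideas}

Call an ordered triple of words, with repetitions allowed, \emph{bad} if no coordinate separates it. As in~\cite{XY23,YZ26,BK26}, we look for a set $\cC\subseteq[q]^N$ in which the proportion of bad triples is smaller than in $[q]^N$. Triples with a repeated word are bad, so this proportion is at least $1/|\cC|$. Our set comes close to this trivial limit.

Take a $q$-regular bipartite graph with $N$ vertices on each side. A perfect matching picks one of $q$ edges at each left vertex, so it is a word in $[q]^N$. Let $\cC$ consist of these words. A bad triple has a \emph{majority word} and a \emph{minority word}, and both turn out to be perfect matchings again. These two matchings differ along disjoint cycles. To recover the triple, we only need to know which of its three words follows the minority on each cycle. If there are few cycles, there are therefore only about $|\cC|^2$ bad triples, a proportion of about $1/|\cC|$.

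A random graph has few such cycles on average, and its expected number of perfect matchings is at least $\lambda_q^N$. For $q=9$, the proportion of bad triples thus drops from $3.24^{-N}$ to less than $3.5^{-N}$ for large $N$.

The random model and its expected number of matchings (Lemma~\ref{lem:size}) are classical; see Schrijver and Valiant~\cite{SV80}. Schrijver~\cite{Sch98} proved that every $q$-regular bipartite graph has at least $\lambda_q^N$ perfect matchings, but we do not use this. That a majority vote preserves pairwise constraints is familiar from 2-SAT, and random overlapping constraints were used for trifference in~\cite{BK26}. To our knowledge, the use of perfect matchings and the count in Lemma~\ref{lem:bad} are new.

\subsection{Organization}

Section~\ref{sec:prelim} proves two standard lemmas. Section~\ref{sec:main} contains the construction and the proofs of both theorems.

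\section{Preliminaries}\label{sec:prelim}

Throughout, $q\ge3$ and $N\ge1$ are integers.

\subsection{Hash codes}

For a nonempty set $\cC\subseteq[q]^N$, let $F(\cC)>0$ be the proportion of triples in $\cC^3$ that are bad. The following is the usual deletion argument.

\begin{lemma}\label{lem:deletion}
We have $M_{q,3}(N)\ge\frac56F(\cC)^{-1/2}$.
\end{lemma}

\begin{proof}
Draw $M=\lceil F(\cC)^{-1/2}\rceil$ independent uniform samples from $\cC$. On average, $\binom M3F(\cC)\le M/6$ sets of three samples are bad. Fix an outcome with at most this many, and discard one sample from each bad set. At least $5M/6$ samples survive, and any three of them are separated. If three or more survive, they are therefore distinct and form a hash code. Otherwise the claim follows from $M_{q,3}(N)\ge2$.
\end{proof}

\subsection{Trifferent codes and the Tetra code}

\begin{lemma}[K\"orner and Marton~\cite{KM88}]\label{lem:tetra}
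We have $M_{3,3}(4N)\ge M_{9,3}(N)$, and hence $R_3\ge\frac14R_{9,3}$.
\end{lemma}

\begin{proof}
Take a $(9,3)$-hash code with alphabet $\F_3^2$, and replace each symbol $(a,b)$ by the block $(a,b,a+b,a-b)$. Two distinct symbols agree under at most one of these four linear forms. Three distinct symbols make only three pairs, so one of the forms separates them. The new code is therefore trifferent.
\end{proof}

\section{An Improved Trifference Lower Bound via Perfect Matchings}\label{sec:main}

Take a deck of $qN$ distinguishable cards, with $q$ cards in each of $N$ colors. Deal it uniformly at random onto the cells of $[N]\times[q]$, one card per cell. A word $x\in[q]^N$ selects the cards in the cells $(i,x_i)$. Call $x$ \emph{colorful} if it selects every color exactly once. These words are the perfect matchings of the multigraph in which each card joins its row to its color.

Let $\cC$ be the set of colorful words, let $Z=|\cC|$, and let $Y$ be the number of bad triples in $\cC^3$.

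\begin{lemma}\label{lem:size}
We have $\E[Z]\ge\lambda_q^N$.
\end{lemma}

\begin{proof}
Each of the $q^N$ words selects a uniformly random set of $N$ cards, and $q^N$ such sets contain every color. Thus $\E[Z]=q^{2N}/\binom{qN}{N}$. The binomial theorem gives $\binom{qN}{N}(q-1)^{(q-1)N}\le q^{qN}$, and the claim follows.
\end{proof}

The next lemma says that bad triples are hardly more numerous than pairs.

\begin{lemma}\label{lem:bad}
We have $\E[Y]\le\binom{N+2}{2}\E[Z^2]$.
\end{lemma}

\begin{proof}
At each coordinate $i$, the entries of a bad triple are $w_i,w_i,v_i$ in some order, possibly with $v_i=w_i$. This defines the majority word $w$ and the minority word $v$. Partition $D=\{i:w_i\ne v_i\}$ into sets $A_1,A_2,A_3$, possibly empty, according to which word of the triple has the entry $v_i$. The $j$-th word equals $v$ on $A_j$ and $w$ elsewhere, so $(w,v,A_1,A_2,A_3)$ determines the triple.

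Suppose that all three words are colorful. Any two coordinates lie outside some $A_j$, and $w$ agrees with the $j$-th word at both of them. Hence $w$ repeats no color, so it is colorful. Comparing $w$ with each of the three words, we find that
\begin{equation}\label{eq:same}
\text{$v$ and $w$ select the same set of colors on $A_j$, for $j=1,2,3$.}
\end{equation}
In particular, $v$ is colorful too.

Now fix $w$ and $v$ with $\Pr[w,v\in\cC]>0$, put $d=|D|$, and condition on $w,v\in\cC$. The cards in the cells $(i,v_i)$, $i\in D$, then carry the $d$ colors that $w$ selects on $D$. Rearranging these $d$ cards keeps both words colorful, so their $d!$ arrangements are equally likely. A given partition with part sizes $a_1,a_2,a_3$ therefore satisfies~\eqref{eq:same} with probability $a_1!\,a_2!\,a_3!/d!$. This is exactly the reciprocal of the number of partitions with these part sizes. So the expected number of partitions satisfying~\eqref{eq:same} equals the number of nonnegative integer solutions of $a_1+a_2+a_3=d$, which is $\binom{d+2}{2}\le\binom{N+2}{2}$. Summing over $w$ and $v$ gives
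\[
\E[Y]\le\binom{N+2}{2}\sum_{w,v}\Pr[w,v\in\cC]=\binom{N+2}{2}\E[Z^2].\qedhere
\]
\end{proof}

It remains to choose a good deal.

\begin{thm}\label{thm:finite}
We have $M_{q,3}(N)\ge\lambda_q^{N/2}/(N+2)$. Consequently, $R_{q,3}\ge\frac12\log\lambda_q$.
\end{thm}

\begin{proof}
Put $\mu=\E[Z]$ and $K=\binom{N+2}{2}$. Taking expectations in $(Z-\mu)(Z^2-\mu^2)\ge0$ gives $\mu\,\E[Z^2]\le\E[Z^3]$. By Lemma~\ref{lem:bad}, it follows that $\mu\,\E[Y]\le K\,\E[Z^3]$. Deals with $Z=0$ contribute nothing to either side, so some deal has $Z>0$ and $\mu Y\le KZ^3$. For this deal, Lemma~\ref{lem:size} gives
\[
F(\cC)=\frac{Y}{Z^3}\le\frac K\mu\le\frac{(N+2)^2}{2\lambda_q^N}.
\]
Now apply Lemma~\ref{lem:deletion}, noting that $\frac56\sqrt2>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trifference}]
Lemma~\ref{lem:tetra} and Theorem~\ref{thm:finite} give $R_3\ge\frac18\log\lambda_9$, and
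\[
\lambda_9=\frac{8^8}{9^7}>3.5>3.24=\left(\frac95\right)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hashing}]
By Theorem~\ref{thm:finite}, we only need to compare $\frac12\log\lambda_q$ with $B_{q,3}$. We have
\[
(q-1)\ln\left(1-\frac1q\right)=-1+\sum_{k\ge1}\frac{1}{k(k+1)q^k}>-1+\frac1{2q}.
\]
Hence, for $q\ge4$,
\[
\lambda_q\cdot\frac{3q-2}{q^2}
=\left(3-\frac2q\right)\left(1-\frac1q\right)^{q-1}
>\frac1e\left(3-\frac2q\right)\left(1+\frac1{2q}\right)
=\frac1e\left(3-\frac1{2q}-\frac1{q^2}\right)\ge\frac{45}{16e}.
\]
Since $45/(16e)>1.03>2^{1/25}$, we obtain $\frac12\log\lambda_q-B_{q,3}>\frac1{50}$.
\end{proof}

\begin{thebibliography}{HSG26}

\bibitem[BK26]{BK26}
S.~Bhandari and A.~Khetan.
Constructions and upper bounds for trifferent codes.
arXiv:2611.33212, 2026.

\bibitem[FK84]{FK84}
M.~L. Fredman and J.~Koml\'os.
On the size of separating systems and families of perfect hash functions.
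\emph{SIAM Journal on Algebraic Discrete Methods}, 5(1):61--68, 1984.

\bibitem[HSG26]{HSG26}
X.~Han, Y.~Sun and G.~Ge.
Polynomially improved lower bounds for trifferent codes via locally sparse $3$-uniform hypergraphs.
arXiv:2607.26376, 2026.

\bibitem[KM88]{KM88}
J.~K\"orner and K.~Marton.
New bounds for perfect hashing via information theory.
\emph{European Journal of Combinatorics}, 9(6):523--530, 1988.

\bibitem[LS26]{LS26}
S.~Li and M.~Shi.
The probabilistic bound for perfect hashing is sharp only for binary alphabets.
arXiv:2611.08230, 2026.

\bibitem[Sch98]{Sch98}
A.~Schrijver.
Counting 1-factors in regular bipartite graphs.
\emph{Journal of Combinatorial Theory, Series B}, 72:122--135, 1998.

\bibitem[SV80]{SV80}
A.~Schrijver and W.~G. Valiant.
On lower bounds for permanents.
\emph{Indagationes Mathematicae (Proceedings)}, 83(4):425--427, 1980.

\bibitem[XY23]{XY23}
C.~Xing and C.~Yuan.
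Beating the probabilistic lower bound on $q$-perfect hashing.
\emph{Combinatorica}, 43(2):347--366, 2023.

\bibitem[YZ26]{YZ26}
C.~Yuan and R.~Zhu.
Improving the trifference lower bound via non-perfect hashing.
arXiv:2611.11262, 2026.

\end{thebibliography}

\end{document}
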